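\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{$B\to\rho\ell\bar\nu_\ell$ form factors: unitarity bounds from non-forward inclusive sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dispersive bounds on the $B\to\rho$ form factors need an assumption about the cut below the $B\rho$ threshold. We derive lattice constrained bounds that need none. They follow from the positivity of the inclusive hadronic tensor between $B$ mesons of different velocities, which ties the $q^2$ dependence of the dominant transverse helicity amplitude to the Isgur--Wise function. We calculate the required moments to order $\alpha_s$. One lattice point then gives $-0.06\le A_1(0)\le0.58$ and $-0.08\le V(0)\le0.78$. The allowed region has about a quarter of the area of the dispersive one, and less than half when the estimated errors of the operator expansion are added.
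\end{abstract}

\section{Introduction}

A determination of $|V_{ub}|$ from $\bar B^0\to\rho^+\ell^-\bar\nu_\ell$ requires form factors over a large range of $q^2$. Lattice QCD provides them at large $q^2$ \cite{ukqcd,lesk}. Light-cone sum rules provide them at small $q^2$ \cite{bsz}, at the price of a duality assumption in the $B$ channel. Unitarity bounds tell us how much of the small-$q^2$ behavior is already fixed by the lattice results.

The usual bounds come from a vacuum two-point function \cite{bmr,bgl,dm}. Becirevic applied them to $B\to\rho$ and constrained $A_1$ and $V$ with lattice data \cite{bec}. Their modern forms are the BGL expansion and the dispersive matrix, which are equivalent \cite{gub}. Both assume that the cut starts at the $B\rho$ threshold. In fact it starts about $7\ \mathrm{GeV}^2$ lower, at $B\pi$ or $B^*\pi$, and the two-point function does not bound the form factors in this interval. The most recent treatments include the interval by means of a separate estimate of the form factor on it \cite{gg,gub,sv}. The width of the $\rho$ is a further complication \cite{hkv}.

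Inclusive sum rules \cite{bsuv} avoid the crossed channel. Boyd and Rothstein used them to obtain upper bounds on heavy-to-light form factors, including a suppressed $B\to\rho$ combination \cite{br}. Their lower bounds assume that no states contribute below the first excited resonance, and give nothing for $A_1$ at $q^2=0$ with present parameters. These sum rules treat each $q^2$ separately, so they cannot transport a lattice result from one $q^2$ to another.

In this paper we supply the missing link by giving the initial and final $B$ mesons different velocities. Such non-forward amplitudes were introduced for $b\to c$ transitions by Uraltsev, and their positivity was exploited by Le Yaouanc, Oliver and Raynal \cite{nonf}. We have not found them applied to heavy-to-light form factors. They lead to a matrix inequality like the dispersive one, in which only physical decay amplitudes appear. Our main result is the inequality (\ref{main}). With central values of the inputs it reads
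\begin{equation}
H_-(0)\ \ge\ H_-(15.3\ \mathrm{GeV}^2)-3.4\ \mathrm{GeV}
\label{headline}
\end{equation}
for the helicity amplitude defined below, when the latter is positive at $15.3\ \mathrm{GeV}^2$. The inequalities in terms of hadronic moments are exact. Their numerical evaluation relies on a truncated operator product expansion (OPE), whose error we estimate.

Sec.~2 contains the definitions and the dispersive bound to be improved. We derive the new bounds in Sec.~3, constrain them by lattice data in Sec.~4, and strengthen them with higher moments in Sec.~5. We conclude in Sec.~6.

\section{Form factors}

We use the standard form factors $A_1$ and $V$ \cite{bec}, with $M=5.28$~GeV and $m=0.775$~GeV for the meson masses. Let $t_\pm=(M\pm m)^2$ and $\lambda=(t_+-q^2)(t_--q^2)$. The transverse helicity amplitudes are
\begin{equation}
H_\pm=(M+m)A_1\mp\frac{\lambda^{1/2}}{M+m}\,V .
\end{equation}
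It is convenient to define
\begin{equation}
\kappa=\frac{M^2+m^2-q^2+\lambda^{1/2}}{2M},\qquad f_\pm=\frac{H_\pm}{\sqrt{4M\kappa}} .
\end{equation}
Here $\kappa=E_\rho+|\vec p_\rho|$ in the $B$ rest frame. At $q^2=0$ one has $\kappa=M$ and
\begin{equation}
A_1(0)=\frac{M}{M+m}(f_-+f_+),\qquad V(0)=\frac{M}{M-m}(f_--f_+).
\label{AV}
\end{equation}

For comparison we recall the dispersive bound \cite{bgl}. Put $\omega=\sqrt{t_+-q^2}$ and $z=(\omega-\sqrt{t_+})/(\omega+\sqrt{t_+})$. If the subthreshold cut is neglected, each of $F=A_1,V$ satisfies
\begin{equation}
F=U_F\sqrt{1-z^2}\,\sum_n g_nz^n,\qquad \sum_n g_n^2\le1,
\label{bgl}
\end{equation}
where
\begin{equation}
U_{A_1}=\frac{U}{P_{A_1}},\quad U_V=\frac{t_+\,U}{\omega(\omega+\delta)P_V},\quad
U^2=\frac{4\pi\chi\,(\omega+\sqrt{t_+})^8}{t_+\,\omega^3(\omega+\delta)} .
\end{equation}
Here $\delta=2\sqrt{Mm}$, and the isospin factor $3/2$ is included. The Blaschke factors are $P_F=(\omega-\omega_F)/(\omega+\omega_F)$ with $\omega_F^2=t_+-M_F^2$. As in Ref.~\cite{bec}, we take $M_V=5.32$~GeV and $M_{A_1}=5.73$~GeV. We use $\chi=6.6\times10^{-4}\ \mathrm{GeV}^{-2}$, the average of the vector and axial values in Ref.~\cite{grvv}, in which the term linear in the light quark mass cancels.

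\section{Unitarity bounds}

\subsection*{The hadronic side}

We write $a^\pm=a^0\pm a^3$ and consider charmless states $X$ of total momentum $k$, with $k^+$ fixed and $k_\perp=0$. Their squared mass is $s=k^+k^-$. We take several $\bar B^0$ states $B_i$ with momenta $p_i=Mv_i$ along the third axis, and set
\begin{equation}
\kappa_i=k^+v_i^-,\qquad \Delta_{ij}=\ln(\kappa_i/\kappa_j),\qquad w_{ij}=v_i\cdot v_j=\cosh\Delta_{ij}.
\end{equation}
The same $\rho$ state is then reached from each $B_i$, at the value of $q^2$ that corresponds to $\kappa_i$.

Let $u_{\uparrow,\downarrow}$ and $b_{\uparrow,\downarrow}$ be the components of the left-handed quark fields. The two circular transverse components of $\bar u\gamma^\mu(1-\gamma_5)b$ are
\begin{equation}
J_-=2\sqrt2\,u_\downarrow^\dagger b_\uparrow,\qquad J_+=2\sqrt2\,u_\uparrow^\dagger b_\downarrow .
\end{equation}
Their $B\to\rho$ matrix elements are $H_-$ and $H_+$, up to phases independent of $i$. The starting point is the matrix
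\begin{equation}
W_{ij}(s)=\sum_X(2\pi)^3\delta^4(k-p_X)\,
\frac{\langle B_i|J_-^\dagger|X\rangle\langle X|J_-|B_j\rangle}{4M\sqrt{\kappa_i\kappa_j}} .
\end{equation}
Each state contributes a positive semidefinite matrix. The $\rho$ contributes $f_-(\kappa_i)f_-(\kappa_j)\,\delta(s-m^2)$.

Let $\Phi_i$ be the vector with components $\langle X|J_-|B_i\rangle/\sqrt{4M\kappa_i}$, restricted to $s\le s_0$, and let $S$ denote multiplication by $s$. Then
\begin{equation}
M^{(n)}_{ij}\equiv\int_0^{s_0}ds\,s^nW_{ij}(s)=\langle\Phi_i|S^n\Phi_j\rangle .
\end{equation}
The $\rho$ is a unit vector $e$ with $Se=m^2e$ and $\langle e|\Phi_i\rangle=f_-(\kappa_i)$. We take real parts of all scalar products, and normalize:
\begin{equation}
N_i=M^{(0)}_{ii},\quad \phi_i=\frac{\Phi_i}{\sqrt{N_i}},\quad
y_i=\frac{f_-(\kappa_i)}{\sqrt{N_i}},\quad r_{ij}=\langle\phi_i|\phi_j\rangle .
\end{equation}
The Gram matrix of $e,\phi_1,\dots,\phi_n$ is positive semidefinite, which gives the unitarity bound
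\begin{equation}
\begin{pmatrix}1&y^T\\ y&r\end{pmatrix}\succeq0 .
\label{gram}
\end{equation}

No form factor has been continued in $q^2$. Nor is the stability of the $\rho$ essential, since (\ref{gram}) holds for any normalized $\pi\pi$ wave packet $e$. If the amplitudes share a common line shape in a mass window, we take $e$ to be that line shape. Then $m^2$ in Sec.~5 is replaced by the mean of $s$ over it.

\subsection*{The operator expansion}

The moments are calculated as for any inclusive decay \cite{cgg,bsuv}. The retarded commutator of the two currents is supported at $x^+\ge0$, so its Fourier transform is analytic for complex $k^-$. Its discontinuity at $s>0$ is $W_{ij}$. The other ordering of the currents requires states with two $b$ quarks. For the $\kappa_i$ used below, these contribute only at $s\lesssim-6\ \mathrm{GeV}^2$. Thus $M^{(n)}_{ij}$ is a contour integral that crosses the negative axis in a gap and touches the physical cut only at $s_0$. We use the OPE on this contour, which assumes quark--hadron duality at $s_0$.

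Let $K=p-iD$ act on the $b$ field, where $p$ is the $B$ momentum, and let $K_{R,L}=K^1\pm iK^2$. The $u$ quark has momentum $\pi=k-K$. Its Weyl operator and the needed elements of the inverse are
\begin{equation}
\begin{gathered}
\begin{pmatrix}\pi^+&-K_L\\-K_R&\pi^-\end{pmatrix},\qquad
G_{\downarrow\downarrow}=\Big[\pi^--K_R\frac1{\pi^+}K_L\Big]^{-1},\\
G_{\uparrow\uparrow}=\frac1{\pi^+}+\frac1{\pi^+}K_L\,G_{\downarrow\downarrow}\,K_R\frac1{\pi^+}.
\end{gathered}
\label{prop}
\end{equation}
Expanding $G_{\downarrow\downarrow}$ in $1/k^-$ gives, at tree level,
\begin{equation}
M^{(n)}_{ij}=\frac{2k^+}{M\sqrt{\kappa_i\kappa_j}}\langle B_i|b_\uparrow^\dagger\,\mathcal S^n\,b_\uparrow|B_j\rangle,
\qquad \mathcal S=k^+K^-+K_R\frac{k^+}{k^+-K^+}K_L .
\label{tree}
\end{equation}
Now $b_\uparrow^\dagger b_\uparrow=\frac14\bar b\gamma^-(1-\gamma_5)b$. The axial part vanishes between pseudoscalars, and $\langle B_i|\bar b\gamma^\mu b|B_j\rangle=(p_i+p_j)^\mu F_b(w_{ij})$. Hence
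\begin{equation}
M^{(0)}_{ij}=F_b(w_{ij})\cosh\frac{\Delta_{ij}}2 .
\label{kernel}
\end{equation}
At tree level this has no power corrections, either in $1/m_b$ or in $1/\kappa$. The elastic form factor $F_b$ is needed only at physical $w\ge1$. In the heavy quark limit it is the Isgur--Wise function $\xi$.

\subsection*{Radiative corrections}

Consider a real gluon with momentum $l$, polarization $\eta$ and $x=l^+/k^+$, so that $s=l_\perp^2/[x(1-x)]$. With $\Gamma$ the Dirac matrix of $J_-$ and $\mathcal F=\eta^*_\mu l_\nu\gamma^\mu\gamma^\nu$, the emission amplitude is proportional to
\begin{equation}
\bar u\left[\frac{(2p_u\cdot\eta^*+\mathcal F)\,\Gamma}{2p_u\cdot l}
-\frac{\Gamma\,(2p_b\cdot\eta^*+\mathcal F)}{2p_b\cdot l}\right]u_b .
\end{equation}
We use the gauge $\eta^+=0$ and measure the amplitude in units of $2\eta_\perp^*\cdot l_\perp/l_\perp^2$. The two eikonal terms are then $1-x$ and $a_i=l_\perp^2/(l_\perp^2+x^2\kappa_i^2)$. For one gluon helicity, $\mathcal F$ adds $x$ to the first. For the other, it multiplies the second by $1+x\kappa_i/m_b$ and also allows the opposite $b$ spin. Up to common phases, the three amplitudes are
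\begin{equation}
\mathcal A_i=\Big(a_i-1,\ \ (1+x\kappa_i/m_b)\,a_i-(1-x),\ \ a_i\,l_\perp/m_b\Big).
\end{equation}
By parity, the overlap of the light degrees of freedom is the same for both $b$ spins. Real emission therefore adds $r_{ij}\,\bar\alpha\,I_{ij}(s)/s$ to $W_{ij}$, where $\bar\alpha=2\alpha_s/3\pi$ and
\begin{equation}
I_{ij}=\int_0^1\frac{dx}x\,\mathcal A_i\cdot\mathcal A_j
=\int_0^1dx\,\frac{x\,[1+(1-x)^2\gamma_i\gamma_j]+(s/m_b^2)\,\tau_i\tau_j(1-x)^3}{D_iD_j}.
\label{Iij}
\end{equation}
Here $\tau_i=s/\kappa_i^2$, $D_i=x+\tau_i(1-x)$ and $\gamma_i=1-\tau_i(1+\kappa_i/m_b)$.

A rotation by $\pi$ in the $B$ rest frame exchanges the two helicities and sends $\kappa$ to $s/\kappa$. The forward function for $J_+$ is therefore $I_+=\tau\,I_{ii}|_{\kappa\to s/\kappa}$. As a check, at $\kappa=m_b$ and $s=0.287\,m_b^2$ both (\ref{Iij}) and the structure functions of De Fazio and Neubert \cite{dfn} give $I_{ii}=1.15$ and $I_+=0.14$.

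We take the terms concentrated at $s=0$ from Eq.~(2.17) of Ref.~\cite{dfn}. With $L=\ln(s_0/\kappa_i^2)$ and $\zeta=\kappa_i/m_b$,
\begin{align}
N_i=1+\frac{\bar\alpha}2\Big[&-2L^2-7L-4\ln\zeta-\frac{2\ln\zeta}{1-\zeta}-4\,\mathrm{Li}_2(1-\zeta)-\frac{4\pi^2}3-5\nonumber\\
&+2\int_0^{s_0}\frac{ds}s\Big(I_{ii}+2\ln\tau_i+\frac72\Big)\Big].
\label{N}
\end{align}

For $i\ne j$, write $2\mathcal A_i\cdot\mathcal A_j=\mathcal A_i^2+\mathcal A_j^2-(\mathcal A_i-\mathcal A_j)^2$. The first two terms and the virtual corrections cancel in the normalized overlap $r_{ij}$. What remains is $-\frac12\bar\alpha\int ds\,E/s$, where
\begin{equation}
E=I_{ii}+I_{jj}-2I_{ij},\qquad E(0)=4(\Delta_{ij}\coth\Delta_{ij}-1).
\end{equation}
The divergence at $s=0$ is that of the Isgur--Wise function. To subtract it, introduce the gluon rapidity $Y$ by $e^{2Y}=x^2/l_\perp^2$. For soft gluons the cut $s\le s_0$ becomes $l_\perp^2\le s_0^2e^{2Y}$. The $\overline{\rm MS}$ subtraction leaves
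\[
-\bar\alpha\int dY\,(a_i-a_j)^2\ln\frac{s_0^2e^{2Y}}{\mu^2}.
\]
Since $(a_i-a_j)^2$ is symmetric about $e^{2Y}=1/\kappa_i\kappa_j$, this vanishes at $\mu=s_0/\sqrt{\kappa_i\kappa_j}$. At that scale,
\begin{equation}
r_{ij}=\xi(w_{ij},\mu)\cosh\frac{\Delta_{ij}}2
\left[1-\frac{\bar\alpha}2\int_0^{s_0}\frac{ds}s\big(E(s)-E(0)\big)\right].
\label{r}
\end{equation}

\section{Lattice constrained bounds}

For two points, (\ref{gram}) is the triangle inequality for angles between unit vectors:
\begin{equation}
|\arccos y_i-\arccos y_j|\le\arccos r_{ij}.
\label{angle}
\end{equation}
At tree level $r_{ij}=1-\frac12(\varrho^2-\frac14)\Delta_{ij}^2+\dots$, where $\varrho^2=-F_b'(1)$. Letting the points approach each other gives
\begin{equation}
\left|\frac{df_-}{d\ln\kappa}\right|\le\sqrt{\big(\varrho^2-\tfrac14\big)\big(1-f_-^2\big)} .
\label{slope}
\end{equation}
The slope of the Isgur--Wise function thus limits how fast the $B\to\rho$ amplitude can vary.

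To compare with Ref.~\cite{bec}, we use the same UKQCD points \cite{ukqcd} and let each vary over its quoted error interval:
\begin{center}
\begin{tabular}{c|ccc}
$q^2\ [\mathrm{GeV}^2]$&15.3&17.5&20.3\\ \hline
$A_1$&$0.39^{+0.03}_{-0.02}$&$0.43\pm0.02$&$0.46^{+0.02}_{-0.03}$\\
$V$&$1.2\pm0.1$&$1.6\pm0.1$&--
\end{tabular}
\end{center}
The new bounds use only the first point, where the recoil is largest. We label it $1$, and label the point $q^2=0$ by $0$. Then
\begin{equation}
\kappa_1=2.226\ \mathrm{GeV},\qquad w_{01}=1.40,\qquad 0.60\le f_-(\kappa_1)\le0.70 .
\end{equation}

We choose $s_0=8\ \mathrm{GeV}^2$ and $\alpha_s=0.30$. Terms of order $\alpha_s\bar\Lambda$ are dropped, so we set $m_b=M$ in the radiative corrections. The shape measured in $B\to D\ell\bar\nu$, with slope $1.13$ in the parametrization of Ref.~\cite{cln}, gives $\xi(1.40)=0.67$. The integral in (\ref{r}) is $-0.6$, and we obtain
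\begin{equation}
N_0=0.86,\qquad N_1=1.01,\qquad r\equiv r_{01}=0.747 .
\end{equation}
Eq.~(\ref{angle}) now gives $-0.08\le f_-(M)\le0.93$. The diagonal sum rule alone would allow $|f_-(M)|\le0.93$.

Next we find what the dispersive bound allows with all five data points. The following polynomials in (\ref{bgl}) have $\sum g_n^2<0.9$ and pass through every error interval:
\begin{center}
\begin{tabular}{c|c|ccc|c}
$F$&$(g_0,g_1,g_2)$&$F(15.3)$&$F(17.5)$&$F(20.3)$&$F(0)$\\ \hline
$A_1$&$(0.0535,\ 0.326,\ 0.88)$&0.418&0.413&0.447&$0.715$\\
$A_1$&$-(0.0055,\ 0.329,\ 0.88)$&0.373&0.427&0.479&$-0.073$\\
$V$&$(0.0805,\ 0.348,\ 0.86)$&1.297&1.505&--&$0.932$\\
$V$&$-(0.0275,\ 0.611,\ 0.70)$&1.102&1.694&--&$-0.318$
\end{tabular}
\end{center}
The constraints are convex, and those on $A_1$ and $V$ are independent. The dispersive region therefore contains the rectangle
\begin{equation}
-0.07\le A_1(0)\le0.71,\qquad -0.31\le V(0)\le0.93 .
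\label{rect}
\end{equation}

We take (\ref{rect}) as the benchmark. Ref.~\cite{bec} found $-0.22\le A_1(0)\le1.14$ and $-0.17\le V(0)\le0.72$ from its determinant, with the normalization and error treatment of the time. It also quoted $A_1(0)\le0.18$ from a truncated series. That limit does not follow from unitarity and these data, as the first row of the table shows.

\section{More constrained bounds}

So far we have not used the fact that the $\rho$ is much lighter than a typical inclusive state. Define the mean and variance of $s$ at $q^2=0$, and the off-diagonal mean:
\begin{equation}
\bar s=\langle\phi_0|S\phi_0\rangle,\qquad
\sigma^2=\|(S-\bar s)\phi_0\|^2,\qquad
r\,\bar s_{01}=\langle\phi_1|S\phi_0\rangle .
\end{equation}
The vector $\psi=(\bar s-S)\phi_0/\sigma$ has unit norm and is orthogonal to $\phi_0$. Since $Se=m^2e$,
\begin{equation}
\langle e|\psi\rangle=d\,y_0,\qquad \langle\phi_1|\psi\rangle=rh,\qquad
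d=\frac{\bar s-m^2}\sigma,\quad h=\frac{\bar s-\bar s_{01}}\sigma .
\end{equation}
Bessel's inequality for $e$ gives $(1+d^2)y_0^2\le1$.

For the lower bound, suppose that $d\ge0$, $r\ge r_*>0$ and $h\ge h_*\ge0$. The vector $\Psi=\phi_1-r_*\phi_0-r_*h_*\psi$ satisfies
\begin{align}
\langle e|\Psi\rangle&=y_1-r_*(1+h_*d)\,y_0,\\
\|\Psi\|^2&=1+r_*^2(1+h_*^2)-2rr_*(1+hh_*)\le1-r_*^2(1+h_*^2).
\end{align}
Using $\langle e|\Psi\rangle\le\|\Psi\|$, we arrive at
\begin{equation}
\boxed{\ \frac{y_1-\sqrt{1-r_*^2(1+h_*^2)}}{r_*(1+h_*d)}\ \le\ y_0\ \le\ \frac1{\sqrt{1+d^2}}\ }
\label{main}
\end{equation}
The variance is needed only at maximal recoil, where the OPE is most reliable.

We now calculate $d$ and a lower bound on $h$ from (\ref{tree}). To leading order in $1/m_b$, the equations of motion set $v_j\cdot K=\bar\Lambda$ on the right and $v_i\cdot K=\bar\Lambda$ on the left. Since $2v\cdot K=v^+K^-+v^-K^+$, these two relations fix
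\begin{equation}
k^+K^-\ \to\ \bar\Lambda\,\frac{2\kappa_i\kappa_j}{\kappa_i+\kappa_j}.
\end{equation}
In the forward direction the variance of $K^-$ is $\mu_\pi^2/3$. The transverse term follows from $\langle\vec K^2\rangle=\mu_\pi^2$, $\langle(\vec\sigma\cdot\vec K)^2\rangle=\mu_\pi^2-\mu_G^2$ and rotational invariance:
\begin{equation}
\langle K_RK_L\rangle_\uparrow=\langle K_LK_R\rangle_\downarrow=\frac{2\mu_\pi^2+\mu_G^2}3\equiv\mu_\perp^2 .
\end{equation}
Off the diagonal, this term is the scalar product of the states $K_Lb_\uparrow|B_i\rangle$. By the Schwarz inequality its normalized value is at most $\mu_\perp^2$. Adding real emission, we find
\begin{align}
\bar s&=M\bar\Lambda+\mu_\perp^2+\bar\alpha\int_0^{s_0}I_{00}\,ds,\nonumber\\
\sigma^2&=\frac{M^2\mu_\pi^2}3+\bar\alpha\int_0^{s_0}s\,I_{00}\,ds,\label{mom}\\
\bar s_{01}&\le\bar\Lambda\,\frac{2M\kappa_1}{M+\kappa_1}+\frac{\mu_\perp^2}r+\bar\alpha\int_0^{s_0}I_{01}\,ds .\nonumber
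\end{align}
The three integrals are $18.4\ \mathrm{GeV}^2$, $52\ \mathrm{GeV}^4$ and $10.2\ \mathrm{GeV}^2$. We have omitted terms of order $\kappa\Lambda^2/m_b$ and $\Lambda^3/\kappa$ in the means, and terms of relative order $\Lambda/M$ in the variance.

The fit of Ref.~\cite{fg} gives $m_b=4.573$~GeV, $\mu_\pi^2=0.454\ \mathrm{GeV}^2$ and $\mu_G^2=0.288\ \mathrm{GeV}^2$, in the kinetic scheme at $\mu_k=1$~GeV. Eqs.~(\ref{mom}) are in the pole scheme. The one-loop conversion subtracts $4\alpha_s\mu_k^2/3\pi$ from $\mu_\pi^2$ and adds $16\alpha_s\mu_k/9\pi+2\alpha_s\mu_k^2/3\pi m_b$ to $m_b$. This gives $\bar\Lambda=0.52$~GeV, $\mu_\pi^2=0.327\ \mathrm{GeV}^2$ and $\mu_\perp^2=0.314\ \mathrm{GeV}^2$, so that
\begin{equation}
\bar s=4.23\ \mathrm{GeV}^2,\quad \sigma=2.52\ \mathrm{GeV}^2,\quad \bar s_{01}\le2.70\ \mathrm{GeV}^2,\quad d=1.44,\quad h_*=0.61 .
\end{equation}
With $r_*=r$, the inequality (\ref{main}) becomes
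\begin{equation}
0.66\,f_-(\kappa_1)-0.32\ \le\ f_-(M)\ \le\ 0.53 ,
\label{num}
\end{equation}
which implies (\ref{headline}). The lattice point gives $f_-(M)\ge0.07$. The lower limit stays positive if $A_1$ and $V$ are further reduced by their quoted systematic errors of $11\%$ and $15\%$.

To separate $A_1$ from $V$ we also need $H_+$, which is known to be suppressed at large recoil \cite{leet}. We bound it by a forward sum rule, in the manner of Ref.~\cite{br}. The first term of $G_{\uparrow\uparrow}$ in (\ref{prop}) has no cut. The second is the spectral sum for the state $(k^+-K^+)^{-1}K_Rb_\downarrow|B\rangle$. With the weight $1-s/s_0$, its tree-level value is
\begin{equation}
\frac{\mu_\perp^2}{M^2}\left[1+\Big(\frac2M-\frac M{s_0}\Big)\epsilon+\dots\right].
\end{equation}
Here $\epsilon\ge0$ is the mean of $K^0$ in the static state $K_Rb_\downarrow|B\rangle$; the mean of $K^3$ vanishes by parity. Since $M^2>2s_0$, dropping the term in $\epsilon$ only weakens the bound. Therefore
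\begin{equation}
\Big(1-\frac{m^2}{s_0}\Big)f_+^2\le\frac{\mu_\perp^2}{M^2}+\bar\alpha\int_0^{s_0}\frac{ds}s\Big(1-\frac s{s_0}\Big)I_+=0.0113+0.0040 ,
\end{equation}
and $|f_+(M)|\le0.13$.

It remains to estimate the errors of the OPE. Varying $\alpha_s$ between $0.22$ and $0.38$, in both the scheme conversion and (\ref{mom}), changes $d$ by at most $0.06$ and $h_*$ by less than $0.02$. To cover the omitted terms as well, we allow
\[
d=1.44\pm0.20,\qquad h_*\ge0.51,\qquad \delta N_i=\pm0.10,
\]
and increase the bound on $f_+^2$ by $50\%$. We also allow $r_*=0.70$. This corresponds to an error of about $0.04$ on $\xi$, for the differences in scale and quark mass between $B\to D$ and (\ref{r}). These allowances are estimates, not rigorous limits. Taking all of them at once in the unfavorable direction gives $-0.05\le f_-(M)\le0.62$ and $|f_+(M)|\le0.16$.

With (\ref{AV}) we obtain the following ranges at $q^2=0$. The amplitudes are in GeV, and the area refers to the $(A_1,V)$ plane.
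\begin{center}
\small
\begin{tabular}{l|cccc|c}
&$A_1(0)$&$V(0)$&$H_-(0)$&$H_+(0)$&area\\ \hline
dispersive, at least&$[-0.07,0.71]$&$[-0.31,0.93]$&$[-1.8,8.4]$&$[-4.6,5.6]$&0.96\\
this work&$[-0.06,0.58]$&$[-0.08,0.78]$&$[0.7,5.6]$&$[-1.4,1.4]$&0.25\\
with OPE errors&$[-0.19,0.69]$&$[-0.25,0.92]$&$[-0.6,6.6]$&$[-1.7,1.7]$&0.44
\end{tabular}
\end{center}
The first two rows both use central theoretical inputs and the quoted lattice error intervals. The second region lies inside the first. No error for the subthreshold cut has been added to the first row. The light-cone sum rule values $A_1(0)\simeq0.26$ and $V(0)\simeq0.33$ \cite{bsz} lie well inside our region.

The upper limit on $H_-$ and the limit on $H_+$ come from forward sum rules, and they account for most of the reduction in area. The lower limit on $H_-$ comes from the non-forward ones. Even the combination of the dispersive bound with both forward sum rules allows $H_-(0)=-1.8$~GeV, at a corner of (\ref{rect}). Our limit is $+0.7$~GeV, or $-0.6$~GeV with all OPE errors added.

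\section{Conclusion}

We have derived lattice constrained unitarity bounds on the $B\to\rho$ form factors from the non-forward inclusive tensor. They involve only physical decay amplitudes, so they need no estimate of the subthreshold cut and extend to a $\rho$ of finite width. The kernel of the bound is the elastic $b$-current form factor, without power corrections at tree level, and we have calculated its $O(\alpha_s)$ correction. At $q^2=0$ one lattice point gives a smaller allowed region than the dispersive bound gives with all three. For central inputs it also fixes the sign of $H_-(0)$, although this conclusion does not survive our most pessimistic OPE errors.

The method has limits. It needs a hadronic energy of at least about $1$~GeV, and our lattice point, at $E_\rho=1.25$~GeV, is close to that value. Near the lattice points, or with several very precise points, the dispersive band can be the narrower one, provided its assumptions are accepted. The two bounds are independent and can be intersected. Neither establishes with these data that $A_1$ increases over the whole range.

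The quenched data served to make a direct comparison with Ref.~\cite{bec}. Eq.~(\ref{num}) does not depend on them and can be applied to any modern lattice value at the same $q^2$. A lattice calculation of $F_b$ would remove the main uncertainty in $r$.

\end{document}
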